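\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Symp}{\mathrm{Symp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\title[Gradings and braid groups for Gushel--Mukai fourfolds]{Infinitesimal gradings and braid groups for Gushel--Mukai fourfolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's theorem that the zero Fukaya summand of a Gushel--Mukai fourfold has infinitesimal Calabi--Yau dimension $2$, and that Dehn twists generate a braid group in its symplectic mapping class group. We start from an arbitrary infinitesimal grading and correct it by a Hochschild cocycle, found by Calabi--Yau duality. This needs only one count of discs with two interior points. The proof also gives nine strands in place of four, and shows that every Dehn twist has infinite order.
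\end{abstract}

\maketitle

\section{Introduction}

The derived category of a Gushel--Mukai fourfold $X$ contains a Calabi--Yau category of dimension two \cite{KP}. The monotone Fukaya summand $\cF(X)_0$ carries no integer grading by construction, so it is not clear what its dimension should mean. Kim \cite{Kim} answered this with the notion of an \emph{infinitesimal grading}, a Hochschild primitive of the cocycle $\kappa=\{(2-k)\mu^k\}$. We reprove the main theorem of that paper in a slightly stronger form. The ground field is $\C$, and Calabi--Yau structures are always weak and proper.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be a smooth Gushel--Mukai fourfold with a monotone K\"ahler form.
\begin{enumerate}
\item There is an infinitesimal grading on $\cF(X)_0$ for which a homogeneous Calabi--Yau structure of dimension $d$ exists if and only if $d=2$. Every Lagrangian sphere has infinitesimal dimension $2$ for this grading.
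\item There is an $A_9$-configuration $L_1,\dots,L_9$ of Lagrangian spheres in $X$. The first eight Dehn twists define an injection of the braid group $\Br_9$ into $\pi_0\Symp(X,\omega)$, and the resulting action on $D^\pi\cF(X)_0$ is faithful.
\item The Dehn twist in any Lagrangian sphere has infinite order in $\pi_0\Symp(X,\omega)$.
\end{enumerate}
\end{thm}

Part (1), together with the restriction of (2) to $L_1,\dots,L_4$, contains \cite[Theorem 1.2]{Kim}. Part (3) is proved for vanishing cycles in \cite[Section 5.2]{Kim}. We use the definitions of \cite{Kim}, but none of its results.

\subsection{Homogeneous Calabi--Yau structures}

Let $X$ be closed and monotone of real dimension $2n$. Write $\gr$ for the operator that multiplies $H^j(X)$ by $j$, and put $\Phi_x=\int_Xx*OC(-)$ for $x\in QH^*(X)$.

\begin{thm}\label{thm:criterion}
Let $I\subset QH^*(X)$ be the ideal generated by $c_1-\lambda$. Suppose that an even class $\theta$ and a number $d$ satisfy
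\begin{equation}\label{eq:hyp}
c_1*\theta=\lambda\theta,\qquad \theta\text{ is invertible modulo }I,\qquad \gr\theta\equiv(n-d)\theta\pmod I.
\end{equation}
Then $\cF(X)_\lambda$ has an infinitesimal grading for which $\Phi_\theta$ is a homogeneous Calabi--Yau structure of dimension $d$.
\end{thm}

These hypotheses are those of \cite[Theorem 1.9]{Kim}. There a particular ``geometric'' grading is constructed and compared with the open--closed map. The comparison combines the connection theorem of Ganatra--Sheridan \cite{GS} with several families of discs that have three interior points.

We make no such comparison, and we do not claim that our grading equals Kim's cochain. Instead we show that, for \emph{any} grading, the failure of homogeneity factors through the Connes operator. Duality converts such an error into an odd Hochschild cocycle, which we subtract from the grading.

The disc count behind this goes back to the argument of Ganatra--Perutz--Sheridan that the cyclic open--closed map respects connections \cite{GPS,GS}; see also \cite{PS}. The closest version is Hugtenburg's \cite{Hug}. It uses the horocycles of Solomon--Tukachinsky \cite{SoT} in a strictly cyclic model, for one Lagrangian and under strong regularity assumptions. We obtain enough cyclic symmetry on the whole monotone category by averaging over orderings of the boundary arcs. This is an elementary substitute for multivalued perturbations as in \cite{Fuk}. We therefore need neither the cyclic open--closed map nor the connection theorem.

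\subsection{Spherical twists}

As in \cite{Kim}, we turn the infinitesimal grading into an actual grading. The straightening theorem \cite[Theorem 1.4]{Kim} is an instance of the Poincar\'e--Dulac normal form, and we prove it by one Jordan decomposition on the bar construction. Related uses of weights appear in \cite{SS,AS}. If one straightens before forming twisted complexes, the faithfulness theorem of Seidel--Thomas \cite{ST,BT} applies directly. Infinitesimal gradings of functors and intrinsic formality are then unnecessary.

\subsection{Organization of the paper}

Sections \ref{sec:algebra} and \ref{sec:twists} are algebraic. Section \ref{sec:geometry} proves Theorem \ref{thm:criterion}, and Section \ref{sec:GM} proves Theorem \ref{thm:main}.

\section{Algebra of infinitesimal gradings}\label{sec:algebra}

Throughout, $\mathcal C$ is a cohomologically unital, $\Z/2$-graded $A_\infty$-category with finite-dimensional morphism spaces. The Hochschild differential on cochains is $\delta=-[\mu,-]$.

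\subsection{Hochschild calculus}

We compute $HH_*(\mathcal C)$ with the non-unital complex $C=C^\circ\oplus C^+$ of \cite[Section 3]{Gan}. The subcomplex $C^\circ$ is spanned by the usual words $x_0\otimes x_k\otimes\dots\otimes x_1$, and its inclusion is a quasi-isomorphism. The summand $C^+$ is spanned by the words $e^+\otimes x_k\otimes\dots\otimes x_1$ with $k\ge1$, where $e^+$ is an adjoined strict unit. Let $\Lambda$ multiply either kind of word by $k$. The Connes operator $B$ vanishes on $C^+$. It sends a word of $C^\circ$ to the signed sum of all ways to insert $e^+$ between two cyclically adjacent letters and rotate it to the front.

A cochain $\phi$ acts on $C$ by the Lie derivative $\cL_\phi$ and by the cap product $\iota_\phi$. The differential is $b=\cL_\mu$, and $[b,\cL_\phi]=-\cL_{\delta\phi}$. We fix the sign of $\iota_\phi$ so that the Cartan homotopy formula \cite{Get}, \cite[Section 3]{Hug} reads
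\begin{equation}\label{eq:cartan}
[\iota_\phi+uS_\phi,\,b+uB]=u\cL_\phi+(-1)^{|\phi|}(\iota_{\delta\phi}+uS_{\delta\phi}).
\end{equation}
All we need to know about $S_\phi$ is that it takes values in $C^+$.

A \emph{cyclic trace} is a functional $\Phi$ on $C$ with $\Phi b=0$ and $\Phi|_{C^+}=0$. Equivalently, it is a closed functional on $C^\circ$ that is invariant under signed rotation of words, extended by zero. Applying $\Phi$ to \eqref{eq:cartan} gives
\begin{equation}\label{eq:trace}
\Phi\iota_\phi b=-\Phi\iota_{\delta\phi},\qquad \Phi\cL_\phi=\Phi\iota_\phi B\qquad\text{for odd }\phi.
\end{equation}
The second identity also holds for even $\phi$.

We recall the definitions from \cite{Kim}. An \emph{infinitesimal grading} is an odd cochain $\eta$ with $\delta\eta=\kappa$. The operator $\Gamma_\eta=\cL_\eta-\Lambda$ satisfies $[\Gamma_\eta,b]=b$, so it acts on $HH_*$. This action is unchanged when a coboundary is added to $\eta$. A \emph{Calabi--Yau structure} is a functional $\Psi$ on $HH_*$, of pure parity, for which all the pairings
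\[
H^*\hom(K,L)\otimes H^*\hom(L,K)\to H^*\hom(L,L)\to HH_*\xrightarrow{\Psi}\C
\]
are perfect. It is \emph{homogeneous of dimension $d$} if $\Psi\Gamma_\eta=d\Psi$ on $HH_*$.

\subsection{Straightening}

\begin{lemma}\label{lem:straight}
Suppose that $\eta^0=0$, and grade each morphism space by the generalized eigenvalues of $\eta^1$, called weights. Then there is an $A_\infty$-isomorphism, with linear term the identity, from $\mu$ to a structure $\mu'$ in which each $\mu'^k$ has weight $2-k$.
\end{lemma}

\begin{proof}
Let $W=\bigoplus_{k\geq1}\mathcal C[1]^{\otimes k}$ be the bar construction. Denote by $\hat\eta$ and $\hat\mu$ the coderivations defined by $\eta$ and $\mu$, and by $\ell$ the length coderivation. Since $[\hat\eta,\hat\mu]=\sum(2-k)\hat\mu^k$ and $[\ell,\hat\mu]=\sum(1-k)\hat\mu^k$, the coderivation $N=\hat\eta-\ell$ satisfies $[N,\hat\mu]=\hat\mu$.

As $N$ only merges letters, it is locally finite. So $W$ is the direct sum of the generalized eigenspaces $W_\alpha$ of $N$. The coproduct $\Delta$ respects this grading, and $\hat\mu W_\alpha\subset W_{\alpha+1}$. The subspace $\mathcal C[1]$ is graded, with $N=\eta^1-1$ on it.

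Let $p:W\to\mathcal C[1]$ be the degree zero component of the projection to length one. It restricts to the identity on $\mathcal C[1]$, so $F=\sum_kp^{\otimes k}\Delta^{(k)}$ is an automorphism of the cocategory $W$. It carries $W_\alpha$ into, and hence onto, the span of the words whose letters have degrees adding up to $\alpha$. Thus $\hat\mu'=F\hat\mu F^{-1}$ raises the sum of the degrees of the letters by one. This is the assertion.
\end{proof}

\section{Spherical twists}\label{sec:twists}

In this section $\mathcal C$ has an infinitesimal grading $\eta$ and a homogeneous Calabi--Yau structure $\Psi$ of dimension $2$.

\subsection{Spheres}

Call an object $L$ a \emph{sphere} if $H^*\hom(L,L)$ is even and two-dimensional. The odd cocycle $\eta^0_L$ is then exact. After adding the coboundary of a length zero cochain to $\eta$, we may assume that $\eta^0$ vanishes on the full subcategory $\cS$ of spheres. The \emph{infinitesimal dimension} of a sphere is the eigenvalue of $\eta^1$ on $H^*\hom(L,L)$ modulo the unit. We straighten $\cS$ by Lemma \ref{lem:straight}.

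\begin{lemma}\label{lem:sphere}
For a sphere $L$ we have $H^*\hom(L,L)=\C[x]/(x^2)$, with $x$ of weight $2$ and $\Psi(x)\neq0$. If a sphere exists, every Calabi--Yau structure homogeneous for $\eta$ has dimension $2$.
\end{lemma}

\begin{proof}
On the length zero chains $\hom(L,L)$, the operator $\Gamma_\eta$ is $\eta^1$. The restriction of $\Psi$ is therefore an eigenvector of the transpose of $\eta^1$, with eigenvalue $2$. The unit has weight $0$, so the weights are $0$ and $2$. A class $x$ of weight $2$ has square zero, since there is no weight $4$. Any Calabi--Yau structure $\Psi'$ is nonzero on the ideal $\C x$, by nondegeneracy. If $\Psi'$ has dimension $d$, then $d\Psi'(x)=\Psi'(\eta^1x)=2\Psi'(x)$.
\end{proof}

Weight and parity grade $\cS$ by the group $\mathbb G=\C\times\Z/2$. We embed $\Z$ in $\mathbb G$ by $k\mapsto(k,k\bmod2)$, so that $\mu^k$ has degree $2-k$. Let $\mathcal T$ be the cohomological category of $\mathbb G$-graded twisted complexes over $\cS$, in which shifts $[g]$ by all $g\in\mathbb G$ are allowed.

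By Lemma \ref{lem:sphere} and the Calabi--Yau pairing, each sphere $V$ is a $2$-spherical object of $\mathcal T$. The twist
\[
T_VY=\mathrm{Cone}\bigl(\Hom^*(V,Y)\otimes V\to Y\bigr)
\]
is thus an autoequivalence, and $T_VV\cong V[-1]$ \cite{ST}, \cite[Section 5]{Sei}. Forgetting weights sends $\mathcal T$ to the $\Z/2$-graded derived category $D\mathcal C$. It is bijective on total morphism spaces and commutes with twists.

\begin{lemma}\label{lem:iso}
Let $Y,Y'\in\mathcal T$ have one-dimensional endomorphism spaces in degree $0$. If they are isomorphic up to shift in $D\mathcal C$, then $Y'\cong Y[g]$ in $\mathcal T$ for some $g\in\mathbb G$.
\end{lemma}

\begin{proof}
Decompose mutually inverse maps $f,f'$ into homogeneous components. Then $\sum_gf'_{-g}f_g=1$, so some $f'_{-g}f_g$ is a nonzero scalar, which we normalize to be $1$. Now $f_gf'_{-g}$ is a nonzero idempotent of degree $0$, and so it equals $1$.
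\end{proof}

\subsection{Faithful braid group actions}

Let $L_1,\dots,L_m$ be spheres, $m\geq2$, such that $H^*\hom(L_i,L_j)$ has dimension one if $|i-j|=1$ and vanishes if $|i-j|>1$. For $\gamma\in\Br_{m+1}$, let $T_\gamma$ be the corresponding product of twists. Let $\Br_m\subset\Br_{m+1}$ be the subgroup on the first $m-1$ generators.

\begin{proposition}\label{prop:braid}
If $\gamma\in\Br_m$ and $T_\gamma L_i\cong L_i$ up to shift in $D\mathcal C$ for $1\le i\le m$, then $\gamma=1$.
\end{proposition}

\begin{proof}
Choose shifts $P_i=L_i[g_i]$ so that $\Hom^*(P_i,P_{i+1})$ lies in degree $1\in\Z$. By duality, so does $\Hom^*(P_{i+1},P_i)$. The $P_i$ therefore generate an ordinary $\Z$-graded, enhanced triangulated category $\mathcal D\subset\mathcal T$, in which they form an $A_m$-configuration of $2$-spherical objects. For such a configuration the homomorphism $\Br_{m+1}\to\operatorname{Aut}(\mathcal D)$ given by the twists is injective \cite{ST}, \cite[Theorem 3.1]{BT}.

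We conclude with the centre argument of \cite[Section 3]{Kim}. By Lemma \ref{lem:iso}, $T_\gamma P_i$ is a shift of $P_i$. Hence $T_\gamma T_{P_i}T_\gamma^{-1}\cong T_{T_\gamma P_i}\cong T_{P_i}$ for every $i$. So $\gamma$ is central in $\Br_{m+1}$, and is the $k$th power of the full twist for some $k$. The last strand of that braid has linking number $k$ with every other strand. Since $\gamma\in\Br_m$, we get $k=0$.
\end{proof}

\subsection{Orders of twists}

The next statement is needed only for Theorem \ref{thm:main}(3). It is a graded relative of Keating's results on iterated twists \cite{Kea}.

\begin{proposition}\label{prop:order}
Let $V,K$ be spheres with $\Hom^*(V,K)\ne0$. If $T_V^mK\cong K$ up to shift in $D\mathcal C$ for some $m\geq1$, then $K$ is a shift of $V$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:iso} gives $T_V^mK\cong K[g]$. Since $\Hom^*(V,T_V^mK)\cong\Hom^*(V,K)[-m]$ is nonzero and finite-dimensional, $g$ has weight $-m$. So $N_j=\Hom^*(K,T_V^jK)$ has only the weights $j$ and $j+2$ when $m$ divides $j$.

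Put $P=\Hom^*(V,K)\otimes\Hom^*(K,V)$. Applying $T_V^j$ to the triangle that defines $T_VK$ gives weight-preserving exact sequences
\[
P[-j]\to N_j\to N_{j+1}\to P[1-j]\to N_j[1],
\]
in which $P\to N_0$ is composition. By the first paragraph, every class eventually dies under $N_0\to N_1\to\cdots$.

Take a nonzero homogeneous $\xi\in P$ whose weight $\alpha$ has the least real part. The weights of $P[-j]$ have real part at least $\operatorname{Re}\alpha+j$. Since $1_K$ dies, $\operatorname{Re}\alpha\le0$. If $\xi$ mapped to zero in $N_0$, it would lift to a nonzero class of weight $\alpha-1$ in $N_1$, and that class could never die. So $\xi$ maps to a nonzero multiple of $1_K$. Hence $K$ is a summand of a sum of shifts of $V$, and so is a shift of $V$.
\end{proof}

\section{Geometry}\label{sec:geometry}

\subsection{Monotone Fukaya categories}

Let $\cF=\cF(X)_\lambda$ be the uncurved monotone Fukaya category of \cite[Section 2]{She}. Its objects are oriented, spin, monotone Lagrangians with rank one local systems, whose count of Maslov index two discs is $\lambda$. We use the usual transversality, compactness, gluing and orientation theory of this setting \cite{She,RS,MS}, and the following results.

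\begin{enumerate}
\item[(F1)] The map $CO:QH^*(X)\to HH^*(\cF)$ is a unital ring homomorphism. It vanishes on the generalized eigenspaces of $c_1*$ with eigenvalue other than $\lambda$, and $OC(CO(x)\cap a)=x*OC(a)$ \cite[Section 2]{She}.
\item[(F2)] The functional $\Phi_1$ is a Calabi--Yau structure. For any Calabi--Yau structure $\Psi$, the map $v\mapsto\Psi\iota_v$ is an isomorphism $HH^*(\cF)\to HH_*(\cF)^\vee$ \cite[Lemmas 2.4 and A.2]{She}.
\item[(F3)] If $V,K\in\cF$ are Lagrangian spheres of minimal Maslov number at least three, then $\tau_VK\cong T_VK$ up to shift in $D\cF$. This is \cite[Corollary 17.17]{Sei}; for the monotone case see \cite[Theorem 7.1]{WW} and \cite[Proposition 3.6]{Smi}.
\end{enumerate}

Call a full subcategory $\mathcal A\subset\cF$ \emph{generic} if it has finitely many objects, and their Lagrangians are pairwise transverse with no triple points. Hochschild chains involve finitely many objects, and Hamiltonian isotopic objects are quasi-isomorphic. So every $a\in HH_*(\cF)$ comes from a generic $\mathcal A$. If $Ba=0$, we can arrange that $Ba=0$ already in $HH_*(\mathcal A)$. Cochains, and all the operators of Section \ref{sec:algebra}, restrict to $\mathcal A$.

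\subsection{Discs with two interior points}

\begin{proposition}\label{prop:discs}
Let $\mathcal A$ be generic, and let $\theta$ be an even class with $c_1*\theta=\lambda\theta$. On $\mathcal A$ there exist cochains $E,\dot\mu$, cyclic traces $\Phi,\Phi'$ representing $\Phi_\theta,\Phi_{(n-\gr)\theta}$, and a functional $h$ on $C$, such that
\begin{equation}\label{eq:discs}
\kappa=\delta E+2\dot\mu,\qquad \Phi(\cL_E-\Lambda)=\Phi'+2hB,\qquad hb=\Phi\iota_{\dot\mu}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a cycle dual to $c_1$.} We follow the computation of $CO^0(c_1)$ in \cite[Section 2.9]{She}. The orientation of each Lagrangian $L$ trivializes $\Lambda^n_\C TX|_L$. Homotope these trivializations so that they agree at the finitely many intersection points, and extend them to a generic section of $\Lambda^n_\C TX$. Its zero set $D$ is a cooriented submanifold dual to $c_1$. It misses the Lagrangians and the finitely many Hamiltonian chords of $\mathcal A$. A disc on $L$ has Maslov index $2\,u\cdot D$, so each $L$ can be graded in $X\setminus D$. This assigns integer degrees to the chords.

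Let $E$ be the length one cochain that multiplies a chord by its degree. Define $\dot\mu$ like $\mu$, but count each polygon $u$ with the extra factor $u\cdot D$. By the index formula, a rigid polygon with $k$ inputs changes the degree by $2-k-2\,u\cdot D$. This is the first identity in \eqref{eq:discs}.

\emph{Step 2: a cyclic trace.} Represent the degree $j$ part of $\theta$ by a linear combination $\Theta_j$ of smooth cycles, and put $\Theta=\sum\Theta_j$. The functional $\Phi_\theta$ counts discs with boundary inputs and an interior point $o$ that is mapped to $\Theta$. Usually the perturbation data depend on which input is distinguished. We let them depend instead on a \emph{total ordering of the set of boundary arcs}.

Ordered discs have no automorphisms. When a disc degenerates, the arcs of the component containing $o$ form a subset of the original arcs. We give that component the restricted ordering, and give the other components the data that define $\mu$. Restriction of orderings is transitive, so the usual induction produces consistent regular data. We take the almost complex structure at $o$ to be a fixed generic $J_0$.

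Define $\Phi$ on $C^\circ$ as the average, over all orderings, of the number of rigid discs. It is invariant under signed rotation, because no input is preferred. The restriction of a uniformly distributed ordering to a subset is uniformly distributed. So averaging the ends of the one-dimensional spaces gives $\Phi b=0$, and $\Phi$ is a cyclic trace. Interpolating to the usual data shows that it represents $\Phi_\theta$.

Define $\Phi'$ in the same way from $\sum(n-j)\Theta_j$, and define $\dot\Phi$ like $\Phi$ with the extra factor $u\cdot D$. A rigid disc through $\Theta_j$ satisfies
\[
\deg x_0+\sum_{i\geq1}(\deg x_i-1)=n-j+2\,u\cdot D.
\]
Therefore $\Phi(\cL_E-\Lambda)=\Phi'+2\dot\Phi$. It remains to find $h$ with $hB=\dot\Phi$ and $hb=\Phi\iota_{\dot\mu}$.

\emph{Step 3: a second interior point.} Consider pairs $(u,z)$, where $u$ is a disc as in Step 2 and $z\neq o$ is an interior point with $u(z)\in D$. The perturbation data do not depend on $z$. We make these spaces regular by perturbing $D$. There is a unique identification of the domain with the upper half-plane for which $o=i$ and $z=i+R$ with $R>0$. Let $w$ be the boundary point at infinity. Thus $o$ and $z$ lie on a horocycle tangent to the boundary at $w$. Define $h_0$ by averaged counts of rigid pairs:
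\begin{itemize}
\item on $x_0\otimes x_k\otimes\dots\otimes x_1$, count those for which $w$ is the puncture of $x_0$;
\item on $e^+\otimes x_k\otimes\dots\otimes x_1$, count those with inputs $x_1,\dots,x_k$ for which $w$ lies on the arc between $x_k$ and $x_1$.
\end{itemize}
In the second case $u$ itself is rigid. For a rigid $u$, generically, $u(o)\notin D$ and no point of $u^{-1}(D)$ has $w$ at a puncture. Since $B$ sums over all arcs, $h_0B$ counts each point of $u^{-1}(D)$ once, with its intersection sign. Hence
\begin{equation}\label{eq:hB}
h_0B=\dot\Phi.
\end{equation}

\emph{Step 4: ends of the one-dimensional spaces.} For a word in $C^\circ$ the ends are of three kinds.
\begin{enumerate}
\item[(a)] $R$ has a limit in $(0,\infty)$, and a polygon or strip splits off. These ends give $h_0b$.
\item[(b)] $R\to0$, and $o,z$ end up on a $J_0$-holomorphic sphere, which may be constant. The spheres meeting $\Theta$ and $D$ sweep out a pseudocycle $D*\Theta$ representing $c_1*\theta$. These ends give the cyclic trace $\Phi''$ defined like $\Phi$, with $D*\Theta$ in place of $\Theta$.
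\item[(c)] $R\to\infty$. The inputs at bounded distance from $i$ stay on the disc containing $o$. Those at bounded distance from $i+R$ go to a disc containing $z$. The others, including $x_0$, lie on a third disc that joins these two. This is the degeneration that produces the cap product in the proof of (F1).

If the disc containing $z$ has inputs, it is a rigid polygon or strip, counted once for each intersection with $D$. These ends give $\Phi\iota_{\dot\mu}$. (If one's cap product inserts on the other side of $x_0$, take $R<0$ throughout.) If it has no inputs, it is nonconstant, because $D$ misses the Lagrangians. For index reasons it then has Maslov index two, so it has intersection number $1$ with $D$, and the joining disc is a constant strip. These ends give $\lambda\Phi$.
\end{enumerate}
By monotonicity, any other bubbling leaves a rigid configuration. The arc $i+\mathbb R_{>0}$ of its main component would have to meet either $D$ or a sphere of Chern number one. These loci have codimension two, so generically this does not happen.

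For a word in $C^+$, the disc $u$ moves in a one-dimensional family. So there is no bubbling, and $z$ does not reach $o$. The ends are of two kinds.
\begin{enumerate}
\item[(a$'$)] A polygon or strip not containing $z$ splits off, or $w$ reaches one of the two ends of its arc. These give the terms of $h_0b$ that do not involve $e^+$, and the two terms that involve $\mu^2$ with $e^+$, respectively.
\item[(c$'$)] A polygon or strip containing $z$ splits off. In the half-plane its inputs lie at bounded distance from $i+R$, all others lie at bounded distance from $i$, and $R\to\infty$. So $w$ lies on the arc immediately beyond its inputs, which are therefore $x_1,\dots,x_l$ for some $l$. These ends give $\Phi\iota_{\dot\mu}$, since the cap product on $C^+$ has only the terms $\mu^2(\dot\mu(x_l,\dots,x_1),e^+)\otimes\cdots$.
\end{enumerate}
Altogether, on both summands of $C$,
\begin{equation}\label{eq:hb}
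h_0b=\Phi\iota_{\dot\mu}\pm(\Phi''-\lambda\Phi).
\end{equation}

The signs are the usual ones. We orient pairs using the complex orientation of $z$ and the coorientation of $D$, and orient the locus $w=x_0$ as a boundary; compare \cite[Sections 4 and 5]{Hug}. Ends (b) and (c) are the two sides of the module identity in (F1). The sign of $\Phi\iota_{\dot\mu}$ relative to \eqref{eq:hB} can be checked as follows. Composing \eqref{eq:hb} with $B$ and using \eqref{eq:trace} gives $\dot\Phi b=-\Phi\cL_{\dot\mu}$. This agrees, broken disc by broken disc, with the relation $\Phi b=0$ weighted by $u\cdot D$.

Finally $c_1*\theta=\lambda\theta$, so $D*\Theta-\lambda\Theta$ bounds a linear combination of pseudocycle bordisms \cite{Zin}. Let $h_1$ be the averaged count of rigid discs with $u(o)$ on a generic such bordism, extended by zero on $C^+$. It is rotation invariant, so $h_1b=\pm(\Phi''-\lambda\Phi)$ on all of $C$. Also $h_1B=0$. For the appropriate sign, $h=h_0\pm h_1$ has the required properties.
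\end{proof}

\subsection{Correcting the grading}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $c=c_1-\lambda$, and write $1=\theta*\theta'+c*y$. Multiplying by $c$ gives $c=c^2*y$. So $c$ is divisible by all of its powers, and its component in the generalized $\lambda$-eigenspace vanishes. By (F1), $CO(I)=0$ and $\Phi_x=\Phi_1(CO(x)\cap-)$. Thus $CO(\theta)$ is invertible, and $\Phi_\theta$ is a Calabi--Yau structure by (F2). Moreover $\Phi_{(n-\gr)\theta}=d\,\Phi_\theta$ by \eqref{eq:hyp}.

On each generic subcategory, the first and third identities of \eqref{eq:discs} show that $\Phi_\theta\iota_\kappa$ vanishes on homology. So it vanishes on $HH_*(\cF)$, and $[\kappa]=0$ by (F2). Choose any infinitesimal grading $\eta$ on $\cF$, and consider the functional
\[
\psi=\Phi_\theta\Gamma_\eta-d\,\Phi_\theta:HH_*(\cF)\to\C.
\]
On a generic subcategory, $\beta=(\eta-E)/2$ satisfies $\delta\beta=\dot\mu$. Equations \eqref{eq:trace} and \eqref{eq:discs} give
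\[
\Phi\Gamma_\eta-\Phi'=2(h+\Phi\iota_\beta)B,\qquad (h+\Phi\iota_\beta)b=0.
\]
Hence $\psi$ vanishes on the kernel of $B:HH_*(\cF)\to HH_*(\cF)$. So $\psi=\psi'B$ for a functional $\psi'$, which we may take of parity opposite to that of $\Phi_\theta$.

By (F2), $\psi'=\Phi_\theta\iota_v$ for an odd cocycle $v$ on $\cF$. Applying \eqref{eq:trace} on generic subcategories, we get $\psi=\Phi_\theta\iota_vB=\Phi_\theta\cL_v$ on homology. Therefore $\eta-v$ is an infinitesimal grading, and $\Phi_\theta\Gamma_{\eta-v}=d\,\Phi_\theta$.
\end{proof}

\section{Gushel--Mukai fourfolds}\label{sec:GM}

A smooth Gushel--Mukai fourfold is a smooth four-dimensional intersection of the cone over $\mathrm{Gr}(2,5)$ in $\mathbb P^{10}$ with two hyperplanes and a quadric \cite{DK}. These form a connected family. They are simply connected and have $c_1=2H$, where $H$ is the hyperplane class. By Moser's theorem, all their monotone K\"ahler forms are symplectomorphic up to scale. So we may work with any convenient example.

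\subsection{Quantum cohomology}

Let $\sigma_2,\sigma_{11},\sigma_3,\sigma_{31}$ be the restrictions of the Schubert classes, of degrees $4,4,6,8$. We quote six products from Benedetti--Manivel--Perrin \cite[Theorem 1 and Section 5]{BMP}, at $q=1$:
\begin{align*}
H*H&=\sigma_2+\sigma_{11}+6, & H*\sigma_2&=3\sigma_3+10H,\\
H*\sigma_{11}&=2\sigma_3+6H, & H*\sigma_3&=\sigma_{31}+4\sigma_2+2\sigma_{11}+24,\\
H*\sigma_{31}&=6\sigma_3+24H, & \sigma_{11}*\sigma_{11}&=\sigma_{31}+6\sigma_2+32.
\end{align*}

\begin{lemma}\label{lem:theta}
The class $\theta=36-6\sigma_2+24\sigma_{11}-5\sigma_{31}$ satisfies \eqref{eq:hyp} with $\lambda=0$ and $d=2$.
\end{lemma}

Up to a factor of $32$, this is the class found in \cite[Section 5.2]{Kim}.

\begin{proof}
The table gives $H*\theta=0$ and
\[
\gr\theta-2\theta=-72-12\sigma_2+48\sigma_{11}-30\sigma_{31}=H*(108H-30\sigma_3).
\]
Modulo $I=(H)$, it gives $\sigma_2\equiv-\sigma_{11}-6$ and $\sigma_{31}\equiv2\sigma_{11}$. Hence $(\sigma_{11}+2)^{*2}\equiv0$, and $\theta\equiv32+20(\sigma_{11}+2)$ is invertible.
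\end{proof}

\subsection{A chain of Lagrangian spheres}

\begin{lemma}\label{lem:chain}
The fourfold $X$ contains an $A_9$-configuration of Lagrangian spheres.
\end{lemma}

\begin{proof}
Let $Y\subset\mathrm{Gr}(2,5)$ be the hyperplane section $p_{14}+p_{23}=0$. It is smooth, because this two-form has rank four. Its chart $p_{12}=1$ consists of the row spaces of the matrices
\[
\begin{pmatrix}1&0&t&x_2&x_3\\0&1&y_1&t&y_3\end{pmatrix}.
\]
The functions
\[
z_1=x_3,\qquad z_2=y_1,\qquad z_3=y_3-(t^2-x_2y_1),\qquad z_4=x_2-(ty_3-x_3y_1)
\]
are linear forms in the Pl\"ucker coordinates. Together with $t$, they are local coordinates at the origin $p$. Give $t$ weight $1$ and each $z_i$ weight $5$. Then $y_3=t^2$ and $x_2=t^3$ modulo weight at least $5$. So $p_{45}=x_2y_3-tx_3$ equals $t^5$ modulo weight at least $6$.

Put $Q=z_1^2+\dots+z_4^2+p_{45}^2$. Choose a quadric $Q'$ with $Q'(p)=1$ that cuts $Y$ smoothly. Then $Q/Q'$ equals $\sum z_i^2+t^{10}$ plus terms of higher weight. By the normal form for semiquasihomogeneous functions \cite[Section 12]{AGV}, we may change the local coordinates so that $Q/Q'=\sum z_i^2+t^{10}$. The fourfold $X_s=Y\cap\{Q=sQ'\}$ is smooth for small $s\neq0$, since the pencil has a smooth member.

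The Fubini--Study form has the local potential $\varphi=\log\sum|p_{ij}|^2$, which is nonnegative and vanishes only at $p$. On a coordinate ball, replace $\varphi$ by the regularized maximum of $\varphi$ and $\epsilon(1+|z|^2+|t|^2)$, with $\epsilon$ small. This gives a cohomologous K\"ahler form on $Y$ that is a multiple of the standard form near $p$.

Let $t_1,\dots,t_{10}$ be the roots of $t^{10}=s$ in cyclic order, and let $S^3\subset\mathbb R^4$ be the unit sphere. The sets
\[
L_j=\bigl\{(z,t): t\in[t_j,t_{j+1}],\ z\in\sqrt{s-t^{10}}\cdot S^3\bigr\},\qquad 1\le j\le9,
\]
form the standard $A_9$-configuration in the Milnor fibre \cite[Section 6]{KS}. They shrink to $p$ as $s\to0$, so for small $s$ they are Lagrangian in $X_s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

A Lagrangian sphere $L\subset X$ is monotone, with minimal Maslov number four. It is therefore an object of $\cF=\cF(X)_0$. Its Floer complex can be taken to have two generators, both even. So $L$ is a sphere in the sense of Section \ref{sec:twists}.

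(1) By Lemma \ref{lem:theta} and Theorem \ref{thm:criterion}, $\cF$ has an infinitesimal grading with a homogeneous Calabi--Yau structure of dimension $2$. Spheres exist by Lemma \ref{lem:chain}, so Lemma \ref{lem:sphere} gives the remaining assertions.

(2) The Dehn twists in $L_1,\dots,L_9$ satisfy the braid relations \cite[Section 6]{KS}. Write $\tau_\gamma$ for the product of Dehn twists associated with $\gamma\in\Br_9$. Applying (F3) to the spheres $K$ and $\tau_V^{-1}K$ gives $\tau_V^{\pm1}K\cong T_V^{\pm1}K$ up to shift. By induction on word length, $\tau_\gamma L_i\cong T_\gamma L_i$ up to shift. If $\gamma$ acts trivially on $D^\pi\cF$, then $\tau_\gamma L_i\cong L_i$ for all $i$. The same holds if $\tau_\gamma$ is symplectically isotopic to the identity, since $H^1(X)=0$ makes the isotopy Hamiltonian. In either case $\gamma=1$ by Proposition \ref{prop:braid}.

(3) Take a Lefschetz pencil of quadric sections of $Y$ through $X$. Its vanishing cycles are Lagrangian spheres. They span the orthogonal complement of $\langle\sigma_2,\sigma_{11}\rangle$ in $H^4(X;\mathbb Q)$. This complement has rank $22$, the intersection form on it is nondegenerate, and the monodromy acts on it irreducibly \cite[Section 2.3 and Theorem 3.27]{Voi}.

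Suppose that $\tau_V^m$ is trivial for some $m\geq1$. Intersection numbers are Euler characteristics of Floer cohomology, up to sign. By (F3) and Proposition \ref{prop:order}, every vanishing cycle $K$ with $K\cdot V\neq0$ is a shift of $V$ in $D\cF$. Assume that such a $K$ exists. Any vanishing cycle $K'$ with $K'\cdot K\ne0$ then has $K'\cdot V\ne0$, so it is a shift of $K$. It thus has the same intersection numbers as $\pm K$ with all vanishing cycles, and $[K']=\pm[K]$. By the Picard--Lefschetz formula the line spanned by $[K]$ is monodromy invariant, which is impossible.

So $[V]$ is a rational combination of $\sigma_2$ and $\sigma_{11}$. As $V$ is a sphere, $[V]$ is orthogonal to the cup square $H^2=\sigma_2+\sigma_{11}$. We have $\sigma_2^2=4$ and $\sigma_2\sigma_{11}=\sigma_{11}^2=2$ \cite[Section 2]{BMP}. It follows that $[V]=r(2\sigma_2-3\sigma_{11})$ with $r\in\mathbb Q$, and $V\cdot V=10r^2$. This contradicts $V\cdot V=\pm2$. \qed

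\end{document}
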